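\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newenvironment{demo}{\noindent{\bf Proof: }}{\hfill$\diamond$\medskip}
\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{stat}{Statement}
\newtheorem{lemm}{Lemma}

\begin{document}
\sloppy
\title{On the orientability of codimension one attractors of structurally stable diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every expanding attractor of codimension one of a structurally stable diffeomorphism of a closed $n$-manifold, $n\geq 3$, is orientable. For odd $n$ this is a theorem of Medvedev and Zhuzhoma, who left the case of even $n$ as an open question. Starting from a non-orientable attractor, we find (i) a one-sided family of stable arcs adjacent to it, (ii) a distinguished middle interval in each of these arcs, and (iii) a one-sided hypersurface which is closed in the punctured basin of a source. No such hypersurface exists. Together with a theorem of Grines and Zhuzhoma, this shows that in dimension at least three only tori carry structurally stable diffeomorphisms having an attractor with one-dimensional stable manifolds. In every other codimension non-orientable expanding attractors do occur.
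\end{abstract}

Bibliography: 22 titles.

\section{Introduction and formulation of the results}

Expanding attractors of codimension one have been studied since the work of S.~Smale \cite{Sm}, R.~Williams \cite{Wi} and R.~Plykin \cite{Pl74}, \cite{Pl84} (see \cite{GZ06} for a survey). There are two basic examples. The attractor of a DA-diffeomorphism of the torus is orientable, and Plykin's attractor on the two-sphere is not. Both belong to structurally stable diffeomorphisms. Non-orientable attractors of codimension one also exist in every higher dimension: one factors a suitable DA-diffeomorphism of $\mathbb T^n$ by the involution $x\mapsto -x$. The question is whether they are compatible with structural stability.

The orientable case was settled by V.~Grines and E.~Zhuzhoma \cite{GZ05}, who determined the ambient manifold up to homotopy and classified such diffeomorphisms on tori. E.~Zhuzhoma and V.~Medvedev \cite{ZM02} showed that in dimension three a non-orientable attractor of codimension one can belong to an $\Omega$-stable diffeomorphism, but not to a structurally stable one. In \cite{MZ04} they extended the second assertion to all odd dimensions, and recorded the even dimensions $n\geq 4$ as an open question. Parity matters here because the boundary of a trapping neighbourhood in the example above contains copies of $\mathbb RP^{n-1}$, and for even $n$ these are orientable and null-cobordant. More recently, structurally stable diffeomorphisms of $\mathbb S^n$ with non-orientable expanding attractors of dimension at most $[n/2]$ were constructed in \cite{MZ24}.

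Here we answer the question of \cite{MZ04}, by an argument which does not depend on the parity of $n$. The starting point is the proof of the separability theorem for one-dimensional attractors given by V.~Grines, O.~Pochinka and S.~van~Strien \cite{GPS} (see also \cite{Gr97}). There one follows an unstable manifold through the domain swept out by the stable intervals adjacent to the attractor, and transversality prevents it from turning back. In higher dimension this means that the unstable manifolds cut all the intervals of such a domain in the same ordered pattern. We study the monodromy of this pattern, and then use the compactness of the orbit space of the family of intervals.

Let $M^n$ be a closed connected smooth manifold and let $f:M^n\to M^n$ be a diffeomorphism. Structural stability is understood in the $C^1$ topology.

\begin{stat}[Criterion of structural stability, \cite{Ro}, \cite{Ma88}]\label{ss}
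The diffeomorphism $f$ is structurally stable if and only if it satisfies Axiom A and $W^s_x$ is transverse to $W^u_y$ for all $x,y\in NW(f)$. In this case the basic sets of $f$ form no cycles.
\end{stat}

A basic set $\Lambda$ which is an attractor contains the unstable manifolds of its points. It is called {\it expanding} if its topological dimension equals the dimension of these manifolds, and it has {\it codimension one} if $\dim\Lambda=n-1$. The following notion is due to Grines.

\begin{defi}[Orientable attractor]\label{ori}
For $x\in\Lambda$ choose an orientation of $W^s_x$ and a co-orientation of $W^u_x$, that is, an orientation of its normal bundle. Then every point of $W^s_x\cap W^u_x$ gets a sign. The attractor $\Lambda$ is {\em orientable} if, for every $x$, all these points have the same sign.
\end{defi}

Our main result is the following.

\begin{theo}[Orientability]\label{main}
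Let $f$ be a structurally stable diffeomorphism of $M^n$, $n\geq 3$. Then every expanding attractor of codimension one of $f$ is orientable.
\end{theo}

Passing to $f^{-1}$ gives the same for contracting repellers. By the examples above, one can neither allow $n=2$ nor replace structural stability by $\Omega$-stability.

Theorem \ref{main} removes the orientability assumption from the next statement, and from the classification in \cite{GZ05} which rests on it.

\begin{stat}[The orientable case, \cite{GZ05}]\label{gz}
Suppose that a structurally stable diffeomorphism of $M^n$, $n\geq 3$, has an orientable expanding attractor of codimension one. Then it has no other non-trivial basic set, and $M^n$ is homotopy equivalent to $\mathbb T^n$. If $n\neq 4$, then $M^n$ is homeomorphic to $\mathbb T^n$.
\end{stat}

As a consequence, the conclusion of the Franks--Newhouse theorem about the ambient manifold extends from Anosov diffeomorphisms to attractors.

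\begin{theo}\label{torus}
Let $f$ be a structurally stable diffeomorphism of $M^n$, $n\geq 3$, and let $\Lambda$ be a basic set of $f$ which is an attractor and has one-dimensional stable manifolds. Then $M^n$ is homeomorphic to $\mathbb T^n$. Either $f$ is Anosov, or $\Lambda$ is an orientable expanding attractor and is the only non-trivial basic set of $f$.
\end{theo}

Finally, codimension one is the only codimension in which there is an obstruction.

\begin{theo}\label{codim}
Let $n\geq 3$ and $1\leq d\leq n-1$. A structurally stable diffeomorphism of some closed $n$-manifold with a non-orientable expanding attractor of dimension $d$ exists if and only if $d\leq n-2$.
\end{theo}

\section{Description of the basin of an attractor of codimension one}\label{descr}

In sections \ref{descr}--\ref{proof} we assume that $n\geq 3$, that $f$ satisfies the conditions of Statement \ref{ss}, and that $\Lambda$ is an expanding attractor of codimension one. Replacing $f$ by an iterate and $\Lambda$ by a periodic component, we also assume that $f|_\Lambda$ is topologically mixing. The basic facts of hyperbolic theory that we use can be found in \cite{Sh}.

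Stable and unstable manifolds carry their inner topology. For $x\in\Lambda$ the manifold $W^s_x$ is a line and $W^u_x$ is homeomorphic to $\mathbb R^{n-1}$. A co-orientation of $W^u_x$ is thus a continuous choice of its {\it positive side}. For $y,z\in W^s_x$ we write $[y,z]^s$ and $(y,z)^s$ for the closed and the open segment of $W^s_x$ between them.

\subsection{A hyperbolic set containing the attractor}

Denote by $\Omega^j$ the union of the basic sets whose unstable manifolds have dimension $j$. Thus $\Omega^n$ is the finite set of periodic sources. Set
$$K=W^u_{\Omega^{n-1}}\cap W^s_{\Omega^{n-1}}.$$
This set is invariant and contains $\Lambda$. The argument for its hyperbolicity is the usual one for cocycles without bounded orbits (see \cite{Ma77}).

\begin{lemm}\label{K}
The set $K$ is compact and hyperbolic, it has local product structure, and $W^s_\Lambda\setminus K\subset W^u_{\Omega^n}$.
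\end{lemm}

\begin{demo}
By transversality, $W^u_{\Omega^i}\cap W^s_{\Omega^j}\neq\emptyset$ implies $i\geq j$. This gives the last assertion. It also allows us to choose a filtration in which the basic sets are ordered by the dimension of their unstable manifolds. Hence the sets $\bigcup_{j\leq n-1}W^u_{\Omega^j}$ and $\bigcup_{j\geq n-1}W^s_{\Omega^j}$ are closed. Their intersection is $K$, so $K$ is compact.

For $x\in K$ let $E^s_x$ and $E^u_x$ be the tangent spaces to the stable and unstable manifolds through $x$. They have dimensions $1$ and $n-1$ and are transverse, so $T_xM^n=E^s_x\oplus E^u_x$. The point $x$ is asymptotic to hyperbolic sets in both directions. Therefore a vector at $x$ has a bounded forward orbit exactly when it lies in $E^s_x$, and a bounded backward orbit exactly when it lies in $E^u_x$. So no non-zero vector over $K$ has a bounded orbit. By compactness there is $N$ such that every such vector $v$ satisfies $|Df^iv|>2|v|$ for some $|i|\leq N$.

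Let $0\neq v\in E^s_x$ and set $m_k=\sup_{j\geq k}|Df^jv|$. The choice of $N$ gives $m_{k+N}\leq m_k/2$. In particular $m_0=\max_{0\leq j<N}|Df^jv|\leq C|v|$, with $C$ independent of $v$. So $Df$ contracts $E^s$ uniformly. In the same way $Df^{-1}$ contracts $E^u$ uniformly, and $K$ is hyperbolic.

Finally, for $y,z\in K$ the intersection $W^u_y\cap W^s_z$ lies in $K$ by definition. This gives the local product structure.
\end{demo}

\subsection{Transport of stable arcs}

By an {\it arc} we mean a segment $I=[x,y]^s$ with distinct ends $x,y\in\Lambda$, ordered from $x$ to $y$.

\begin{lemm}\label{loc}
Let $I=[x,y]^s$ be an arc. There is a neighbourhood $V$ of $x$ in $W^u_x$ and, for every $x'\in V$, an arc $I'=[x',y']^s$ and an increasing homeomorphism $h_{x'}:K\cap I\to K\cap I'$ with the following properties:

a) $h_x$ is the identity, and $I'$ depends continuously on $x'$ in the $C^1$ topology;

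b) for every $z\in K\cap I$ the map $x'\mapsto h_{x'}(z)$ is a continuous map from $V$ to $W^u_z$;

c) $h_{x'}(\Lambda\cap I)=\Lambda\cap I'$.
\end{lemm}

\begin{demo}
After applying a large iterate of $f$, we may assume that $I$ is much shorter than the local invariant manifolds of the hyperbolic set $K$. Let $h_{x'}(z)$ be the point where the local unstable manifold of $z$ meets the local stable manifold of $x'$. It belongs to $K$ by Lemma \ref{K}.

In a small box around $x$, the local unstable manifolds of $K$ are graphs over a common $(n-1)$-disc, and any two of them coincide or are disjoint. The local stable manifolds cross each of them once, in the same order. So $h_{x'}$ is increasing, and the same construction gives its inverse. Properties a) and b) follow from the continuity of local invariant manifolds. Property c) holds because $\Lambda$ contains the unstable manifolds of its points.
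\end{demo}

Since $I$ is transverse to $W^u_z$ at $z$, properties a) and b) determine the germ of the map $x'\mapsto h_{x'}(z)$ at $x$. Hence the maps given by Lemma \ref{loc} for different arcs are compatible with each other.

\begin{defi}[Transport]
Let $c:[0,1]\to W^u_x$ be a path with $c(0)=x$. The arc $I=[x,y]^s$ {\em can be transported along} $c$ if there is a continuous family of arcs $I_t=[c(t),y_t]^s$ such that $I_0=I$ and $t\mapsto y_t$ is a path in $W^u_y$.
\end{defi}

In this situation we subdivide $[0,1]$ and compose the maps of Lemma \ref{loc}. This gives increasing homeomorphisms $h_t:K\cap I\to K\cap I_t$ with $h_t(\Lambda\cap I)=\Lambda\cap I_t$. For each $z\in K\cap I$ the map $t\mapsto h_t(z)$ is a path in $W^u_z$, and the direction of $I_t$ co-orients $W^u_z$ continuously along this path.

The next lemma will be applied once to $\Lambda$ and once to $K$.

\begin{lemm}\label{flip}
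Let $X$ be either $\Lambda$ or $K$. Suppose that an arc $I=[x,y]^s$ can be transported along a path from $x$ to $y$ in $W^u_x$, and that $I_1$ leaves $y$ in the direction of $x$. Then $h_1$ exchanges the ends of some component $(a,b)^s$ of $I\setminus X$. It does not preserve the pair of ends of any other component.
\end{lemm}

\begin{demo}
Order the line $W^s_x$ so that $x<y$. For this order $h_1$ is decreasing, with $h_1(x)=y>x$ and $h_1(y)<y$.

The map $h_1$ has no fixed point. Indeed, if $h_1(z)=z$, then $t\mapsto h_t(z)$ is a loop in $W^u_z$ along which the co-orientation is reversed. This is impossible, since $W^u_z$ is simply connected.

So $X\cap I$ is the disjoint union of the non-empty compact sets $\{h_1(z)>z\}$ and $\{h_1(z)<z\}$, and the first lies to the left of the second. Let $a$ be the maximum of the first set and $b$ the minimum of the second. Then $(a,b)^s$ is a component of $I\setminus X$. The points $h_1(a)$ and $h_1(b)$ belong to $X$, so $h_1(a)\geq b$ and $h_1(b)\leq a$.

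Since $h_1$ maps $X\cap I$ monotonically onto $X\cap I_1$, the interval $(h_1(b),h_1(a))^s$ contains no point of $X$. Therefore $h_1(a)=b$ and $h_1(b)=a$. The last assertion holds because $h_1$ is decreasing.
\end{demo}

\subsection{Adjacent intervals and boundary points}

An arc $[x,y]^s$ is called an {\it adjacent interval} if $(x,y)^s\cap\Lambda=\emptyset$. A point $p\in\Lambda$ is a {\it boundary point} if one of the components of $W^s_p\setminus p$ does not meet $\Lambda$. Denote the set of boundary points by $P_\Lambda$. The following facts are classical (see \cite{NP}, \cite{Pl84}, \cite{GZ05}). We include the proof to make clear that orientability plays no role in it.

\begin{lemm}\label{bd}
The set $P_\Lambda$ is finite. Let $[x,y]^s$ be an adjacent interval, and co-orient $L=W^u_x$ so that this interval lies on the positive side at $x$. Then $L$ contains a periodic point $p$ whose positive stable separatrix does not meet $\Lambda$. Every point $z\in L\setminus p$ is the initial point of an adjacent interval $I_z$ lying on the positive side of $L$.
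\end{lemm}

\begin{demo}
Call a side of a point $z\in\Lambda$ {\it free} if some open stable segment issuing from $z$ on this side misses $\Lambda$. By the local product structure, having a free positive side and not having one are both open conditions on a co-oriented unstable manifold. So they hold at all of its points or at none.

Let $F$ be the set of points of $\Lambda$ with a free segment of length $1$. In a product box whose stable segments are shorter than $1$, only the two extreme plaques of $\Lambda$ can meet $F$. Hence $F$ is contained in finitely many compact discs of unstable manifolds.

If $z$ has a free side, then $f^{-k}(z)\in F$ for all large $k$. Two of these points lie on the same unstable manifold, so $W^u_z$ is periodic. It therefore contains a unique periodic point $p$. The corresponding side of $p$ is free and is preserved by an iterate of $f$, so the whole separatrix on this side misses $\Lambda$.

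If $z$ is a boundary point, then its whole orbit lies in $F$. The forward orbit of a point of $W^u_p\setminus p$ leaves every compact part of the unstable manifolds, so $z=p$. Thus $P_\Lambda$ is finite, and $p$ is the only boundary point on $L$. In particular, for $z\in L\setminus p$ the positive half of $W^s_z$ meets $\Lambda$. Its first point in $\Lambda$ is the other end of $I_z$.
\end{demo}

By Lemma \ref{loc}, the interval $I_z$ depends continuously on $z\in L\setminus p$. Every path in $L\setminus p$ transports these intervals to one another.

\begin{defi}[Bunch of degree one]\label{bunch}
In the notation of Lemma \ref{bd}, the manifold $L$ forms a {\em bunch of degree one} if, for every $z\in L\setminus p$, both ends of $I_z$ belong to $L\setminus p$ and $I_z$ lies on the positive side of $L$ at both of them.
\end{defi}

\section{Existence of a bunch of degree one for a non-orientable attractor}

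The result of this section can also be extracted from Plykin's models \cite{Pl84}. We give a direct proof. The use of a transverse measure to continue the holonomy is borrowed from K.~Hiraide's proof of the Franks--Newhouse theorem \cite{Hi}.

\begin{stat}[Transverse measure, \cite{RS}]\label{rs}
Let $\Lambda$ be a topologically mixing basic set. Each manifold $W^s_x$, $x\in\Lambda$, carries a Borel measure $\mu$ which is finite on compact sets and has support $W^s_x\cap\Lambda$, and these measures are invariant under the holonomy along local unstable manifolds.
\end{stat}

In particular, transport preserves the measure of an arc. Covering $\Lambda$ by finitely many product boxes, we also see that the stable segments of radius $1$ centred on $\Lambda$ have measure bounded away from zero. So a half-line of $W^s_x$ which meets $\Lambda$ in an unbounded set has infinite measure.

\begin{lemm}\label{long}
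An arc $I=[x,y]^s$ can be transported along every path $c$ in $W^u_x$ which starts at $x$ and avoids $W^s_{P_\Lambda}$.
\end{lemm}

\begin{demo}
Co-orient $W^u_x$ towards $I$. Suppose that the assertion fails. By Lemma \ref{loc} there is $T\in(0,1]$ such that $I$ can be transported along $c|_{[0,t]}$ exactly for $t<T$.

The positive half of $W^s_{c(T)}$ meets $\Lambda$ in an unbounded set. Otherwise its last point in $\Lambda$ (possibly $c(T)$ itself) would be a boundary point, whereas $c(T)\notin W^s_{P_\Lambda}$. So this half-line contains an arc $J=[c(T),w]^s$ with $\mu(J)>\mu(I)$.

By Lemma \ref{loc}, the arc $J$ can be transported backwards along $c|_{[t_0,T]}$ for some $t_0<T$. Denote the resulting arcs by $J_t$. The arcs $J_{t_0}$ and $I_{t_0}$ start at the same point, on the same side, and $\mu(J_{t_0})>\mu(I)=\mu(I_{t_0})$. Hence $I_{t_0}\subset J_{t_0}$. Following the end of $I_{t_0}$ inside the family $J_t$, we transport $I$ up to the time $T$. This is a contradiction.
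\end{demo}

\begin{lemm}\label{one}
If $\Lambda$ is non-orientable, then it has a bunch of degree one.
\end{lemm}

\begin{demo}
There is an arc $I=[x,y]^s$ such that $y\in W^u_x$ and the signs at $x$ and $y$ are opposite. The set $W^u_x\cap W^s_{P_\Lambda}$ is countable, since it consists of transverse intersections of a hypersurface with finitely many curves. Moving $I$ slightly by Lemma \ref{loc}, we may assume that $x,y\notin W^s_{P_\Lambda}$.

As $n-1\geq 2$, the complement of a countable set in $W^u_x$ is path connected. So $x$ is joined to $y$ by a path in $W^u_x$ which avoids $W^s_{P_\Lambda}$. By Lemma \ref{long} the arc $I$ can be transported along this path. The signs at $x$ and $y$ being opposite, $I_1$ leaves $y$ in the direction of $x$.

Lemma \ref{flip} with $X=\Lambda$ gives an adjacent interval $[a,b]^s$ with $h_1(a)=b$ and $h_1(b)=a$. Co-orient $L=W^u_a$ so that this interval lies on the positive side at $a$. The path $t\mapsto h_t(a)$ shows that $b\in L$, and that the interval lies on the positive side at $b$ as well.

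Let $p$ and $I_z$ be as in Lemma \ref{bd}. The set $L\setminus p$ is connected. As $z$ varies in it, the second end of $I_z$ moves continuously inside one unstable manifold, and $I_z$ stays on one side of this manifold. So the second end always lies in $L$, with $I_z$ on the positive side. It is never equal to $p$, because the positive separatrix of $p$ does not meet $\Lambda$.
\end{demo}

\section{A proof of the orientability theorem}\label{proof}

{\bf Proof of Theorem \ref{main}}

\medskip

\begin{demo}
By Lemma \ref{one} it is enough to show that $\Lambda$ has no bunch of degree one. Suppose that $L=W^u_p$ is such a bunch, and set $L^*=L\setminus p$. We reach a contradiction in five steps.

{\bf Step 1.} In this step we describe the space of adjacent intervals of the bunch.

Write $I_z=[z,\sigma(z)]^s$ for $z\in L^*$. By Definition \ref{bunch}, $\sigma$ is a continuous involution of $L^*$ without fixed points, and $I_{\sigma(z)}$ is $I_z$ with the order reversed. Set $B=L^*/\sigma$. The projection $L^*\to B$ is a connected double covering. For $\beta\in B$ denote by $I_\beta$ the corresponding interval with its order forgotten.

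The group $\pi_1(B)$ is cyclic. Indeed, for $n\geq 4$ the manifold $L^*\cong\mathbb R^{n-1}\setminus 0$ is simply connected, so $\pi_1(B)\cong\mathbb Z_2$. For $n=3$ the group $\pi_1(B)$ is free, because $B$ is a non-compact surface. It contains $\pi_1(L^*)\cong\mathbb Z$ with index two, so $\pi_1(B)\cong\mathbb Z$. In both cases a generator of $\pi_1(B)$ lifts to a path from a point $z$ to $\sigma(z)$.

Let $g$ be an iterate of $f$ which fixes $p$ and preserves the co-orientation of $L$. Then $g(I_z)=I_{g(z)}$ and $g\sigma=\sigma g$. Since $g$ expands $L$, it acts properly on $L^*$, and there is a compact set $C\subset L^*$ with $L^*=\bigcup_{j\in\mathbb Z}g^j(C)$.

{\bf Step 2.} In this step we choose a middle interval $J_\beta\subset I_\beta$ for every $\beta\in B$.

By Lemma \ref{loc} the sets $K\cap I_\beta$, taken with the discrete topology, are the fibres of a covering of $B$. Its local sections are the maps in property b) of that lemma. Consequently transport defines an action of $\pi_1(B,\beta)$ on $K\cap I_\beta$ by monotone homeomorphisms. This action permutes the components of $I_\beta\setminus K$.

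A generator of $\pi_1(B,\beta)$ acts by transporting $I_z$ along a path from $z$ to $\sigma(z)$, and the transported arc is $I_z$ reversed. By Lemma \ref{flip} with $X=K$, it preserves exactly one component of $I_\beta\setminus K$. As the group is cyclic, this is the only component preserved by the whole group. Denote its closure by $J_\beta$.

This characterisation involves no choice. Hence transport along any path in $B$ carries the intervals $J_\beta$ to one another, so that $J_\beta$ depends continuously on $\beta$. For the same reason $g(J_\beta)=J_{g(\beta)}$. For $z\in L^*$ lying over $\beta$, we write $J_z$ for the interval $J_\beta$ with the order induced from $I_z$.

{\bf Step 3.} In this step we construct a $g$-invariant domain $G$ and a one-sided $g$-invariant hypersurface $\Sigma\subset G$.

Take a continuous function $\rho:L^*\to[0,\infty)$ with compact support which is positive on $C$ and satisfies $\rho\circ\sigma=\rho$. For a segment $A\subset J_z$ set
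$$\lambda_z(A)=\sum_{j\in\mathbb Z}\rho(g^j(z))\cdot{\rm length}\,(g^j(A)).$$
The sum is locally finite in $z$. It defines a measure on $J_z$ with a positive density, which depends continuously on $z$. Moreover $\lambda_{\sigma(z)}=\lambda_z$ and $\lambda_{g(z)}=g_*\lambda_z$.

For $t\in(0,1)$ let $\Phi(z,t)$ be the point of $J_z$ which cuts off an initial segment of measure $t\lambda_z(J_z)$. The map $\Phi:L^*\times(0,1)\to M^n$ is continuous, and
$$\Phi(\sigma(z),1-t)=\Phi(z,t),\qquad \Phi(g(z),t)=g(\Phi(z,t)).$$
Different adjacent intervals have disjoint interiors. So $\Phi$ induces a continuous injection of the connected $n$-manifold
$$E=\bigl(L^*\times(0,1)\bigr)\big/\bigl((z,t)\sim(\sigma(z),1-t)\bigr)$$
into $M^n$. By invariance of domain, this injection is a homeomorphism of $E$ onto an open set $G$. Set
$$\Sigma=\Phi\bigl(L^*\times\{1/2\}\bigr).$$

Then $g(G)=G$ and $g(\Sigma)=\Sigma$. The domain $G$ deformation retracts onto $\Sigma\cong B$, while $G\setminus\Sigma\cong L^*\times(0,1/2)$. Under the resulting homotopy equivalences the inclusion $G\setminus\Sigma\to G$ becomes the double covering $L^*\to B$. The non-zero homomorphism $H_1(B;\mathbb Z)\to\mathbb Z_2$ which defines this covering vanishes on the image of $H_1(L^*;\mathbb Z)$. Therefore
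\begin{equation}\label{not}
H_1(G\setminus\Sigma;\mathbb Z)\to H_1(G;\mathbb Z)\quad\mbox{is not surjective.}
\end{equation}

{\bf Step 4.} In this step we show that $\Sigma$ is closed in the punctured basin of a source.

By construction $G\subset W^s_\Lambda\setminus K$. By Lemma \ref{K}, the set $G$ is covered by the disjoint open sets $W^u_\alpha$, $\alpha\in\Omega^n$. It is connected, so it lies in one of them. Since $g(G)=G$, the corresponding source $\alpha$ is fixed by $g$. Since $G\subset W^s_\Lambda$, we have $\alpha\notin G$. Thus
$$G\subset Y:=W^u_\alpha\setminus\alpha\cong\mathbb R^n\setminus 0.$$

The set $\Sigma_0=\Phi(C\times\{1/2\})$ is a compact subset of $Y$, and $\Sigma=\bigcup_{j\in\mathbb Z}g^j(\Sigma_0)$. The sets $g^j(\Sigma_0)$ converge to $\alpha$ as $j\to-\infty$, and leave every compact subset of $W^u_\alpha$ as $j\to+\infty$. So they form a locally finite family in $Y$, and $\Sigma$ is closed in $Y$.

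{\bf Step 5.} The open sets $G$ and $Y\setminus\Sigma$ cover $Y$, and their intersection is $G\setminus\Sigma$. The Mayer--Vietoris sequence with integer coefficients contains the segment
$$H_1(G\setminus\Sigma)\to H_1(G)\oplus H_1(Y\setminus\Sigma)\to H_1(Y).$$
As $n\geq 3$, the last group is zero. So the first map is surjective, and hence so is $H_1(G\setminus\Sigma)\to H_1(G)$. This contradicts (\ref{not}).
\end{demo}

\section{The ambient manifold and attractors of higher codimension}

{\bf Proof of Theorem \ref{torus}}

\medskip

\begin{demo}
Locally $\Lambda$ is the product of an $(n-1)$-disc and a compact subset of a stable segment.

Suppose that one of these subsets contains an interval. Then $\Lambda$ is a transitive hyperbolic set with non-empty interior, so $\Lambda=M^n$ (see \cite{Fi}). Hence $f$ is an Anosov diffeomorphism of codimension one. By the theorem of J.~Franks \cite{Fr} and S.~Newhouse \cite{Ne}, it is topologically conjugate to an automorphism of $\mathbb T^n$.

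Otherwise $\dim\Lambda=n-1$, so $\Lambda$ is an expanding attractor of codimension one. It is orientable by Theorem \ref{main}, and Statement \ref{gz} applies. For $n=4$ it remains to recall that a closed $4$-manifold homotopy equivalent to $\mathbb T^4$ is homeomorphic to it (\cite{FQ}, section 11.5).
\end{demo}

{\bf Proof of Theorem \ref{codim}}

\medskip

\begin{demo}
The value $d=n-1$ is excluded by Theorem \ref{main}. Let $d\leq n-2$ and set $m=n-d-1\geq 1$.

Take a DA-diffeomorphism $\varphi$ of $\mathbb T^{d+1}$ whose non-wandering set consists of a source and a mixing expanding attractor $\Delta$ of dimension $d$ (see \cite{Sm}, \cite{GZ05}). The stable manifolds of $\Delta$ lie in the leaves of a linear foliation, so they have a continuous orientation $o$.

Let $\tilde T\to\mathbb T^{d+1}$ be a connected double covering, with deck involution $\tau$. After passing to an iterate, $\varphi$ lifts to a diffeomorphism $\tilde\varphi$ commuting with $\tau$. The preimage $\tilde\Delta$ of $\Delta$ is a finite union of mixing attractors of an iterate of $\tilde\varphi$. Its basin is the complement of two points and so is connected. Hence $\tilde\Delta$ is a single mixing attractor.

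Let $\nu$ be a north--south diffeomorphism of $\mathbb S^m$, with sink $\omega$, which commutes with a reflection $r$ fixing both poles. The involution $\tau\times r$ acts freely on $\tilde T\times\mathbb S^m$. So $\tilde\varphi\times\nu$ induces a diffeomorphism $f$ of the closed $n$-manifold
$$M^n=(\tilde T\times\mathbb S^m)/(\tau\times r).$$
The diffeomorphism $\tilde\varphi\times\nu$ satisfies Axiom A. Its invariant manifolds are products of those of the factors, so they intersect transversally. Both properties pass to $f$, which is therefore structurally stable. The image $\Lambda\cong\Delta$ of $\tilde\Delta\times\{\omega\}$ is an expanding attractor of dimension $d$.

Fix $x\in\tilde\Delta$. Since $\tilde\Delta$ is mixing, there is a point $y\in W^u_x\cap W^s_{\tau(x)}$. The images of $(x,\omega)$ and $(y,\omega)$ in $M^n$ lie on the same unstable manifold and on the same stable manifold. Choose an orientation $o'$ of $W^s_\omega$. Co-orient the unstable manifold by $o\times o'$ along $W^u_x\times\{\omega\}$, and orient the stable manifold by $o\times o'$ on $W^s_x\times W^s_\omega$.

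The involution $\tau$ preserves the lifted orientation $o$, and $r$ reverses $o'$. So on $W^s_{\tau(x)}\times W^s_\omega$ the orientation of the stable manifold is $o\times(-o')$. The two points therefore have opposite signs, and $\Lambda$ is non-orientable.
\end{demo}

\end{document}
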